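# Thresholding in any dimension: how strategic bidders turn optimal multi-item auctions into first-price auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who runs the revenue-optimal Bayesian mechanism for the bid distributions she observes, and bidders who anticipate this. Earlier solutions of this game rely on Myerson's single-parameter theory. We treat arbitrary multi-dimensional valuations, for which no description of the optimal mechanism is known.

We prove that a bidder can prescribe his own multi-dimensional virtual values. This determines the value of his best response exactly: he can make the seller treat him as a pay-your-bid bidder, and no manipulation does better. When all bidders are strategic, are drawn from large populations, and the seller's costs carry some noise, however small, the equilibria of the game are asymptotically those of the first-price auction. In the limit, personalized data gives the seller no advantage. With additive values and symmetric populations, her revenue tends to that of separate second-price auctions without reserve prices.

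**Keywords:** revenue-maximizing auctions, strategic bidders, multi-dimensional mechanism design, first-price auctions.

## 1 Introduction

Advertising platforms meet the same buyers many times a day and tune their auctions on the bids they collect. A buyer who expects this will bid with the tuning in mind. Nedelec, Calauzènes, Perchet and El Karoui [1] showed how effective this is against personalized reserve prices. By overbidding on low values, which they call thresholding, a bidder persuades the seller to accept all his bids. At the symmetric equilibrium in these strategies, reserve prices earn the seller nothing.

With several goods, the seller has many more instruments. Optimal mechanisms use bundles and lotteries, can earn unboundedly more than any finite menu [2], and are hard to compute [3]. One might hope that such a seller is too complex to manipulate, or flexible enough to undo a manipulation. We show that she can be manipulated as completely as the seller of one item.

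### 1.1 Framework and related work

A seller can protect herself if bidders are impatient [4], or if she can price each bidder from the data of similar ones [5]. She can also commit to a rule that rewards honest reports of distributions, at a cost in revenue [6]. Like [1], we study patient, heterogeneous bidders facing a seller who optimizes on the data.

The closest result is due to Tang and Zeng [7]. For one item, they prove that the game induced by Myerson's auction [8] is strategically equivalent to the first-price auction. Deng, Lin and Xiao [9] extend this to sponsored search, and Chen et al. [10] to bidders with budgets. These proofs invert Myerson's formula for the virtual value.

Less is known in higher dimension. Nedelec, Baudet, Perchet and El Karoui [11] observe that no optimal shading strategy was known for several items, and they attack a neural-network seller numerically. Dawkins, Han and Xu [12] solve the case of one buyer with a deterministic valuation and a seller with known costs. The general question has, to our knowledge, remained open:

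> *What should a bidder do against the optimal multi-item mechanism, and what is left for the seller when every bidder does it?*

The obstacle is that there is no formula to invert. Cai, Devanur and Weinberg [13] showed that multi-dimensional virtual values exist, but they come from a dual linear program. They depend on the bidder's whole distribution and on his competitors. We use their duality throughout.

### 1.2 Main contributions

**Timing of the game.**

1. Each bidder chooses a map from values to bids.
2. The seller sees the distribution of each bidder's bids and treats it as his value distribution. She runs an optimal Bayesian incentive compatible, individually rational mechanism.
3. Bidders evaluate the outcome with their true values.

**A simple textbook example.** One additive bidder has independent values for two items, each uniform on $\{1/2,1\}$. The seller has an outside option for each item, independent and uniform on $[0,1]$. In first-price auctions against these outside options, the bidder would bid $v/2$.

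Halving bids does not reproduce that outcome here, because the seller excludes the lowest bid. The remedy is to raise that bid from $(1/4,1/4)$ to $(3/8,3/8)$.

| Strategy | Bidder's utility | Seller's profit |
|---|---|---|
| Truthful | $1/32$ | $33/64$ |
| Halve all bids | $35/128$ | $33/256$ |
| Halve all bids and raise the lowest (optimal) | $5/16$ | $5/32$ |

**Our main results.** Section 2 proves that virtual values can be prescribed in any dimension (Theorem 1). The proof is a fixed-point argument between bid distributions and dual solutions.

Section 3 deduces the value of the best response (Theorem 2). The result holds for any value distribution, any number of competitors with any strategies, and any downward-closed feasibility constraint.

Section 4 treats the case where everyone is strategic. With noisy costs, the game has exactly the outcomes of the first-price auction. In large populations it also has, asymptotically, the same equilibria (Theorem 3). Section 5 extends the bidder's guarantee to sellers who optimize only approximately (Theorem 4).

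## 2 Prescribing virtual values in any dimension

### 2.1 Notations and setting

There are $n$ *seats*, each with its own population of $N$ bidders. Each auction fills every seat with a uniformly drawn member of its population, independently across seats. Bidders do not see whom they face. The case $N=1$ is the usual model with $n$ bidders.

Bidder $k$ has a value $v_k\in[0,1]^d$ with an arbitrary distribution $F_k$. Values are independent across bidders. An allocation is a vector $a=(a_1,\dots,a_n)\in\mathcal A\subseteq\{0,1\}^{nd}$, and the occupant of seat $i$ values it at $v\cdot a_i$. The set $\mathcal A$ is downward closed and contains all unit vectors. Coordinates may stand for items, as with additive or unit-demand bidders. They may also stand for bundles, which covers arbitrary combinatorial valuations.

The seller pays a cost $\kappa\cdot a$. The vector $\kappa\in\mathbb R_+^{nd}$ is independent of everything else and is observed only by her. We assume $\bar\kappa:=\mathbb E\|\kappa\|_1<\infty$, and we allow $\kappa=0$.

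A *strategy* is a possibly randomized map from values to a bounded set of bids in $\mathbb R_+^d$. It is *finite* if it uses finitely many bids.

A mechanism maps identities, bids and costs to a random allocation and payments. It offers bidder $k$ a *menu* $(x_k,p_k)$, which gives his expected allocation and payment as functions of his bid, given that he is drawn. A menu $(x,p)$ is *truthful* if, for all $b,b'$ in a set of bids of probability one,

$$b\cdot x(b)-p(b)\ \ge\ \max\{0,\ b\cdot x(b')-p(b')\}.\tag{1}$$

The seller maximizes her profit $\frac1N\sum_k\mathbb E\,p_k-\mathbb E\,\kappa\cdot a$ over mechanisms whose menus are all truthful. Bidder $k$'s utility is $\mathbb E[v_k\cdot x_k(b_k)-p_k(b_k)]$. We call this game $\Gamma_{\rm opt}$. Optimal mechanisms exist (Appendix A.1).

### 2.2 Any target can be made the virtual value

Suppose the bidder summarizes his value by a random label $t$ in a finite set $T$, with probabilities $f(t)>0$. He would like to receive $x(t)$ and pay $c(t)\cdot x(t)$ on average. The next theorem provides bids that allow this, and that never let the seller collect more than $c$ per unit.

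**Theorem 1.** *Let $c,x:T\to\mathbb R_+^d$ satisfy*

$$(c(t)-c(s))\cdot(x(t)-x(s))>0\quad\text{whenever }x(t)\ne x(s).\tag{2}$$

*Then there are bids $b(t)$ in the convex hull of $c(T)$ with the following properties.*

1. *The allocation $x(t)$ is a function of the bid $b(t)$. Together with some prices $p$, it forms a truthful menu with $\mathbb E\,p=\mathbb E\,c\cdot x$.*
2. *Every truthful menu $(y,q)$ on these bids satisfies $\mathbb E\,q(b(t))\le\mathbb E\,c(t)\cdot y(b(t))$.*

The proof is in Appendix A.2. We first explain its two ingredients.

**Flows in place of the Myerson lemma.** Add to $T$ a label $\varnothing$ with zero allocation and zero price. A *flow* is a family of numbers $\lambda(t,s)\ge0$, for $t\in T$ and $s\in T\cup\{\varnothing\}$ with $s\neq t$, such that

$$\sum_s\lambda(t,s)=f(t)+\sum_s\lambda(s,t)\qquad\text{for all }t\in T.$$

Given bids $b:T\to\mathbb R^d$, the flow defines the virtual values

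$$\varphi(t)=b(t)-\frac1{f(t)}\sum_{s\in T}\lambda(s,t)\,\big(b(s)-b(t)\big).$$

**Lemma 1 ([13]).** *For every flow and every $y:T\to\mathbb R^d$,*

$$S(\lambda,b,y):=\sum_{t,s}\lambda(t,s)\,b(t)\cdot(y(t)-y(s))=\mathbb E\,\varphi\cdot y .$$

*If prices $q$ satisfy $q(t)-q(s)\le b(t)\cdot(y(t)-y(s))$ for all $t,s$, then $\mathbb E\,q\le\mathbb E\,\varphi\cdot y$.*

*Proof.* By flow conservation, the coefficient of $y(t)$ in $S$ is $f(t)\varphi(t)$. Conservation also gives $\sum_{t,s}\lambda(t,s)(q(t)-q(s))=\mathbb E\,q$. ∎

### 2.3 Deriving the bidding strategy

For a fixed flow, the equation $\varphi=c$ reads

$$b(t)=\frac{f(t)\,c(t)+\sum_s\lambda(s,t)\,b(s)}{f(t)+\sum_s\lambda(s,t)}.\tag{3}$$

Each bid is thus an average of its own target and of the bids that flow into it. The right side is a contraction in the supremum norm. So (3) has a unique solution $B(\lambda)$, which takes values in the convex hull of $c(T)$ and is continuous in $\lambda$.

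In one dimension, with $c$ increasing, the flow runs down through the labels. Then (3) gives $b(t)=\mathbb E[c(s)\mid s\ge t]$, the formula of [7]. Wherever $c$ vanishes, the bid is inversely proportional to the probability of a value at least as high. This is the thresholding of [1].

In higher dimension the right flow is not known in advance. It must be dual optimal for the bids that it generates through (3). We obtain it from Kakutani's theorem. The flow may have unbounded circulations, so we cap it and then remove the cap. Condition (2) ensures that labels with different allocations do not merge in the limit.

### 2.4 Impact on the bidder's utility

We can now verify the table. Call the four values $HH,HL,LH,LL$. Supplying an item with probability $x$ costs at least $x^2/2$. By Lemma 1, the profit is therefore at most $\mathbb E\|\varphi^+\|_2^2/2$, for any flow. Equality forces the allocation $\varphi^+$ and the expected payment $\mathbb E\|\varphi^+\|_2^2$.

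For truthful bids, send $1/8$ from $HH$ to each of $HL$ and $LH$, then $3/8$ from each of these to $LL$, then $1$ to $\varnothing$. The virtual values are $(1,1)$, $(1,\frac14)$, $(\frac14,1)$ and $(-\frac14,-\frac14)$. The prices $\frac{15}8,\frac98,\frac98,0$ are truthful and attain the bound. Halving all bids halves the allocations and divides the prices by four.

For the last strategy, send $1/4$ from each other value to $LL$, and then $1$ to $\varnothing$. The virtual values are exactly $v/2$, and the prices $\frac7{16},\frac5{16},\frac5{16},\frac3{16}$ attain the bound. Utility is ten times that of truthful bidding.

## 3 Optimal bidder's response given the competition

Fix a bidder $k$ and arbitrary strategies for the others. As a benchmark, suppose that $k$ receives *first-price treatment*. He uses a finite strategy with bids $c$ and pays $c\cdot a_i$ for what he gets. The seller has no incentive constraints for him, and she maximizes profit subject to truthfulness for everyone else.

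Call $c$ *decisive* if all optimal mechanisms give him the same expected allocation $x(c)$ at each bid. Define

$$U_k^*=\sup_{c\ \text{decisive}}\ \mathbb E\,(v_k-c)\cdot x(c).$$

Restricting to decisive strategies loses nothing, even if ties are broken in his favor (Lemma 2 in Appendix B).

**Theorem 2.**

1. *For every decisive $c$, bidder $k$ has a finite strategy in $\Gamma_{\rm opt}$ under which every optimal mechanism gives him the allocation $x(c)$ and charges him $\mathbb E\,c\cdot x(c)$ in expectation.*
2. *No strategy, finite or not, gives him more than $U_k^*$ in any optimal mechanism.*

*Hence the supremum of his utility in $\Gamma_{\rm opt}$ is $U_k^*$, however the seller breaks ties.*

The proof is in Appendix B. Part 1 applies Theorem 1. Part 2 holds because the seller can always scale a menu down, so she never supplies an allocation for less than its marginal cost.

The optimal strategy has two steps: choose a first-price bid, and then disguise it by (3). For $d=1$ this recovers the best response of [7]. When the competition consists of outside options, the value is explicit.

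**Corollary 1.** *For one additive bidder ($n=N=1$ and $\mathcal A=\{0,1\}^d$), with any correlation among his values and among the costs,*

$$U^*=\sum_{j=1}^d\mathbb E\Big[\sup_{z\ge0}\,(v_j-z)\,\mathbb P(\kappa_j<z)\Big].$$

*Proof.* A strategy is decisive exactly when no coordinate $c_j$ of a bid is an atom of $\kappa_j$. It then wins item $j$ with probability $\mathbb P(\kappa_j<c_j)$. Rounding near-optimal bids up to a fine grid of non-atoms approaches the supremum. ∎

In the example this equals $5/16$, so the last row of the table is optimal.

## 4 Robustness to other strategic bidders

Let $\Gamma_{\rm fp}$ be the first-price game. The seller chooses the allocation that maximizes total bids minus cost, and each bidder pays his bid for what he receives. In this section all strategies are finite. An *$\varepsilon$-equilibrium* is a profile from which no bidder can gain more than $\varepsilon$. An *outcome* is the joint law of identities, values, costs and allocation, together with each bidder's expected payment.

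A new difficulty appears in higher dimension: a deviation moves the *rivals'* virtual values. Take two bidders, two items and no costs, and let bidder 2 bid $(2,1)$ or $(1,2)$ with equal probability. When he is alone, the seller extracts his whole bid, and his bids serve as virtual values. This suggests that a first-price bid $c\in(2,3)$ for item 1 always wins it.

It does not. Always giving item 1 to bidder 1 earns at most $c+1$. The seller earns $(5+c)/2$, which is more, by selling the bundle to $(2,1)$ at price 3, item 2 to $(1,2)$ at price 2, and the leftover item to bidder 1.

We show that this effect vanishes when bidders are drawn from large populations, even though each auction still has only $n$ participants. We need one assumption.

**(A)** The cost $\kappa$ has a density that is positive on $(0,\infty)^{nd}$.

The scale of $\kappa$ may be arbitrarily small. Nothing is assumed about the distributions $F_k$, which may all be different.

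**Theorem 3.** *Assume (A). There is a map $b\mapsto\psi(b)$ from strategy profiles of $\Gamma_{\rm opt}$ to strategy profiles of $\Gamma_{\rm fp}$ with the following properties.*

1. *Every optimal mechanism at $b$ has the same outcome as $\psi(b)$ in $\Gamma_{\rm fp}$.*
2. *The map is onto.*
3. *There is a sequence $\varepsilon_N\to0$, depending only on $n$, $d$, $\mathcal A$ and the law of $\kappa$, such that the following holds for all $\varepsilon\in[0,1]$. If either $b$ or $\psi(b)$ is an $\varepsilon$-equilibrium of its game, then the other is an $(\varepsilon+\varepsilon_N)$-equilibrium of its game.*

*Moreover, $\Gamma_{\rm fp}$ has $\varepsilon$-equilibria for every $\varepsilon>0$.*

Parts 1 and 2 hold for every $N$, including $N=1$. The profile $\psi(b)$ consists of the bidders' virtual values. These minimize a strictly convex function in which each bidder has weight $1/N$, so one deviation moves the others very little. The proof is in Appendix C.

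The first consequence is that personalization stops paying.

**Corollary 2.** *Assume (A). Consider $\varepsilon$-equilibria of $\Gamma_{\rm opt}$ with $N\to\infty$ and $\varepsilon\to0$. Suppose that the average value distribution in each seat $i$ converges weakly to some $\bar F_i$. Along a subsequence, welfare and profit converge to those of a Bayes–Nash equilibrium of the $n$-bidder first-price auction with priors $\bar F_1,\dots,\bar F_n$. In particular, the limiting profit is at most that of the optimal mechanism for these priors, which ignores identities.*

The second carries the revenue equivalence of [1, 7] over to the optimal multi-item mechanism, and to all equilibria.

**Corollary 3.** *Let $d$ items be sold to additive bidders in $n\ge2$ seats. Suppose that, for each item, the value of a random occupant has the same fixed law in every seat, atomless and with support $[0,1]$. Let the cost be $\eta\kappa$, where $\kappa$ satisfies (A). Consider $\varepsilon$-equilibria of $\Gamma_{\rm opt}$ with $\eta\to0$ and $\varepsilon\to0$, and with $N$ growing fast enough that $\varepsilon_N\to0$. Then revenue and welfare converge to those of $d$ separate second-price auctions without reserve prices.*

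Values may be arbitrarily correlated across items. The seller may use bundles, lotteries and entry fees, and in the limit they bring her nothing.

## 5 Robustness to approximation error of the seller

A real seller works with samples and with an imperfect optimizer. Assume that all strategies are finite. Call a mechanism *$\delta$-accurate* if it violates each constraint (1) by at most $\delta$ and earns at least the optimal profit minus $\delta$.

**Theorem 4.** *For every $\varepsilon>0$, bidder $k$ has a finite strategy and a number $\delta>0$ such that every $\delta$-accurate mechanism gives him utility at least $U_k^*-\varepsilon$.*

*Proof.* Choose a decisive $c$ with utility above $U_k^*-\varepsilon/2$, and take the strategy of Theorem 2(1). If no $\delta$ works, there are $\delta$-accurate mechanisms with $\delta\to0$ that give him less than $U_k^*-\varepsilon$. By Appendix A.1, a subsequence converges to an optimal mechanism, and his utility converges along it. This contradicts Theorem 2(1). ∎

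The bidder therefore need not know the seller's algorithm. Appendix D shows that the theorem covers empirical revenue maximization and no-regret learning.

## 6 Conclusion

The collapse of a learned optimal auction into a first-price auction does not depend on Myerson's formula. In any dimension, a bidder can impose first-price treatment, and he can do no better. In large populations, the whole game reduces to the first-price auction.

Several questions remain open. We do not characterize the equilibria for $N=1$ and $d>1$, where rivals' virtual values react to a deviation. Our seller imposes Bayesian incentive constraints, and the dominant-strategy seller of [11] is not covered. Finally, our strategy comes from a fixed point and uses knowledge of the competition. We have neither an efficient algorithm for it nor an analogue of the competition-independent strategy of [1].

## A Proofs for Section 2

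### A.1 Compactness

We identify a mechanism with its allocation rule and its menu prices. Allocation rules are functions into the convex hull of $\mathcal A$, and they form a weak\*-compact set. The allocations $x_k$ and the expected cost are weak\*-continuous in the rule.

Constraint (1), even when relaxed by 1, bounds prices from above and bounds their oscillation. So prices are uniformly bounded among mechanisms whose objective exceeds a given number.

A weak\* limit of truthful mechanisms satisfies (1) for almost every pair of bids. By continuity, it then satisfies (1) on the support of the law of $(b,x(b),p(b))$, so it is truthful. The same holds for a limit of mechanisms whose violations tend to zero. In particular, all maxima over mechanisms in this paper are attained.

### A.2 Proof of Theorem 1

**Step 1: a fixed point.** For an integer $K\geq1$, let $\Lambda_K$ be the set of flows with $\lambda(t,s)\le K$ for all $t,s\in T$. The total flow into $\varnothing$ equals 1, so $\Lambda_K$ is compact and convex. It contains the flow that sends $f(t)$ from each $t$ directly to $\varnothing$.

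The correspondence

$$\lambda\ \mapsto\ \operatorname*{argmin}_{\mu\in\Lambda_K}S(\mu,B(\lambda),x)$$

has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $\lambda_K$. Put $b_K=B(\lambda_K)$. The virtual values of $(\lambda_K,b_K)$ equal $c$, so Lemma 1 gives

$$S(\mu,b_K,x)\ \ge\ S(\lambda_K,b_K,x)=\mathbb E\,c\cdot x\qquad\text{for all }\mu\in\Lambda_K.$$

Pass to a subsequence along which $b_K\to b$. The limit takes values in the convex hull of $c(T)$.

**Step 2: prices.** Every flow $\mu$ belongs to $\Lambda_K$ for large $K$, so $S(\mu,b,x)\ge\mathbb E\,c\cdot x$. Minimizing $S(\cdot,b,x)$ over flows is thus a feasible and bounded linear program. Its dual has a solution $p:T\to\mathbb R$, with $p(\varnothing)=0$, such that

$$p(t)-p(s)\le b(t)\cdot(x(t)-x(s))\ \ \text{for all }t,s,\qquad \mathbb E\,p\ge\mathbb E\,c\cdot x.\tag{4}$$

**Step 3: property 2.** Let $(y,q)$ be a truthful menu on $b(T)$, and let $\epsilon>0$. Define

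$$y_\epsilon(z)=y(z)+\epsilon z,\qquad q_\epsilon(z)=q(z)+\epsilon\|z\|_2^2/2-\epsilon .$$

The slack of the constraint between distinct bids $z$ and $z'$ grows by $\epsilon\|z-z'\|_2^2/2$. The slack of each participation constraint grows by at least $\epsilon$.

Give label $t$ the option $(y_\epsilon,q_\epsilon)(b(t))$. Labels with the same limit bid receive the same option, so the constraints between them hold for any bids. All other constraints are strict at $b$, so they hold at $b_K$ for large $K$.

Lemma 1 applied to $(\lambda_K,b_K)$ now gives $\mathbb E\,q_\epsilon(b(t))\le\mathbb E\,c(t)\cdot y_\epsilon(b(t))$. Let $\epsilon\to0$.

**Step 4: property 1.** Let $\bar x$ and $\bar p$ be the conditional expectations of $x$ and $p$ given $b(t)$. Averaging the constraints in (4) shows that $(\bar x,\bar p)$ is a truthful menu. By (4) and Step 3,

$$\mathbb E\,c\cdot x\ \le\ \mathbb E\,\bar p\ \le\ \mathbb E\,c\cdot\bar x.\tag{5}$$

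On the other hand, summing over the classes $C$ of labels with a common bid,

$$\mathbb E\,c\cdot(x-\bar x)=\sum_C\frac1{2f(C)}\sum_{t,s\in C}f(t)f(s)\,(c(t)-c(s))\cdot(x(t)-x(s)).$$

By (2), this is positive unless $x$ is constant on every class. So (5) forces $x=\bar x$ and $\mathbb E\,\bar p=\mathbb E\,c\cdot x$. The menu $(\bar x,\bar p)$ proves property 1. ∎

## B Proofs for Section 3

### B.1 The seller's opportunity cost

Suppose the seller sees a random signal $s$ from bidder $k$ in place of his bid. For a function $y(s)\in\mathbb R^d$, consider the mechanisms that are truthful for the other bidders and give $k$ an expected allocation of at least $y(s)$.

Let $H(y)$ be $N$ times the maximum, over these mechanisms, of the others' expected payments minus the expected cost per auction. Put $H(y)=-\infty$ if there is no such mechanism. Then $H$ has three properties.

- **(H1)** It is concave and nonincreasing. For $y\ge0$, the maximum is attained with allocation exactly $y$. Indeed, the seller can mix mechanisms and can withhold goods from $k$.
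- **(H2)** It is finite when all coordinates of $y$ are at most $1/d$, since the seller can give $k$ one random coordinate. Wherever it is finite, $|H|\le D$ for a constant $D$ that does not depend on the signal. The upper bound follows from the others' participation constraints, and the lower bound from serving nobody but $k$.
- **(H3)** If $t$ is a function of $s$, then $H(\mathbb E[y\mid t])\ge H(y)$. A function of $t$ has the same value of $H$ under either signal. Indeed, a seller who sees $t$ can redraw $s$ given $t$, which changes nothing for the other bidders.

Under first-price treatment with finite labels $t$ and bids $c(t)$, the optimal profit is $V(c)/N$, where

$$V(c)=\max_{y\ge0}\ \{\mathbb E\,c\cdot y+H(y)\}.$$

**Lemma 2.** *If $c:T\to\mathbb R^d_+$ and $x$ attains $V(c)$, then $\mathbb E\,(v_k-c(t))\cdot x(t)\le U_k^*$.*

*Proof.* The function $V$ is finite and convex, and every maximizer is a subgradient for the inner product weighted by $f$. So the maximizer is unique for almost every $c$.

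Let $\bar v(t)=\mathbb E[v_k\mid t]$ and $\delta\in(0,1)$. Choose $e:T\to[0,\delta^2]^d$ so that $c'=c+\delta(\bar v-c)+e$ is injective and has a unique maximizer $x'$. Then $c'$ is a decisive strategy.

Adding the two optimality conditions gives $\mathbb E\,(c'-c)\cdot(x'-x)\ge0$. Hence $\mathbb E\,(\bar v-c)\cdot(x'-x)\ge-\delta d$, and

$$U_k^*\ge\mathbb E\,(\bar v-c')\cdot x'\ge(1-\delta)\big(\mathbb E\,(\bar v-c)\cdot x-\delta d\big)-\delta^2d.$$

Let $\delta\to0$. ∎

### B.2 Proof of Theorem 2

**Part 1.** Use the first-price bids as labels, and let $x$ be the unique maximizer for $V(c)$.

Suppose $x(t)\ne x(s)$, and replace both by their weighted average. By (H3), this does not decrease $H$. By uniqueness, it must strictly decrease $\mathbb E\,c\cdot x$. The decrease equals

$$\frac{f(t)f(s)}{f(t)+f(s)}\,(c(t)-c(s))\cdot(x(t)-x(s)),$$

so (2) holds.

Let the bidder use the bids of Theorem 1. By property 1 of that theorem, with (H1) and (H3), the seller can earn $V(c)/N$. By property 2, a truthful mechanism that offers him $(y,q)$ satisfies

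$$N\cdot\text{profit}\ \le\ \mathbb E\,q+H(y)\ \le\ \mathbb E\,c(t)\cdot y(b(t))+H(y)\ \le\ V(c).$$

An optimal mechanism makes all these inequalities tight. By uniqueness, $y(b(t))=x(t)$, and then $\mathbb E\,q=\mathbb E\,c\cdot x$.

**Part 2.** Take any strategy and any optimal mechanism. Let $(x,p)$ be the bidder's menu, and put $P=\mathbb E\,p$. Fix $\rho,\theta\in(0,1)$ and put $\rho'=\rho(1-\theta)$.

The scaled menu $(\rho'x,\rho'p)$ is truthful, so optimality gives

$$P+H(x)\ \ge\ \rho'P+H(\rho'x).$$

Let $t$ be the cell containing $x(b)$ in a grid of mesh $\theta/d$, and let $\bar x=\mathbb E[x\mid t]$. Then $\rho'x\le(1-\theta)\rho\bar x+\theta\mathbf 1/d$. By (H1) and (H2), $H(\rho'x)\ge H(\rho\bar x)-2\theta D$. By (H3), $H(x)\le H(\bar x)$. Together these give

$$H(\rho\bar x)-H(\bar x)\ \le\ (1-\rho')P+2\theta D.\tag{6}$$

Now regard $H$ as a function on the finite-dimensional space of functions of $t$. By (H2) and concavity, $\rho\bar x$ lies in the interior of its domain. So $H$ has a supergradient $-c$ there, and $c\ge0$ by (H1).

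It follows that $\rho\bar x$ attains $V(c)$, and that

$$(1-\rho)\,\mathbb E\,c\cdot\bar x\le H(\rho\bar x)-H(\bar x).$$

Lemma 2 and (6) then give

$$U_k^*\ \ge\ \rho\,(\mathbb E\,v_k\cdot x-\theta)-\frac{\rho}{1-\rho}\big((1-\rho')P+2\theta D\big).$$

Letting $\theta\to0$ and then $\rho\to1$ yields $U_k^*\ge\mathbb E\,v_k\cdot x-P$. ∎

## C Proofs for Section 4

### C.1 Virtual values are unique

Define

$$W(z)=\mathbb E\max_{a\in\mathcal A}\,(z-\kappa)\cdot a,\qquad z\in\mathbb R^{nd}.$$

By (A), the maximizer $a(z,\kappa)$ is almost surely unique. So $W$ is convex and continuously differentiable, with $\nabla W(z)=\mathbb E\,a(z,\kappa)$. It is also nonnegative and nondecreasing. The assumptions on $\mathcal A$ give $W(z)=W(z^+)$ and, for $z\ge0$,

$$W(z)\ge\|z\|_\infty-\bar\kappa,\qquad W(z_i,0)\le W(z)\le W(z_i,0)+W(0,z_{-i}).\tag{7}$$

Moreover, $W$ is strictly convex on $\mathbb R^{nd}_+$. To see this, suppose $z_j>z'_j\ge0$ for some coordinate $j$. With positive probability, $\kappa_j$ lies between these two numbers and every other cost exceeds the corresponding coordinates of both $z$ and $z'$. The unique maximizers are then the $j$-th unit vector for $z$ and the zero vector for $z'$.

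For a bidder $l$, let $\mathcal D_l$ be the set of maps $\psi_l$ from his bids to $\mathbb R_+^d$ such that $\mathbb E\,q\le\mathbb E\,\psi_l\cdot y$ for every truthful menu with $y\ge0$. This set is convex and depends only on the law of his own bids. If he receives first-price treatment, let $\mathcal D_l$ contain only the identity map.

For $\psi\in\prod_l\mathcal D_l$, let $Z\in\mathbb R_+^{nd}$ collect the vectors $\psi_l(b_l)$ of the bidders drawn. Put $J(\psi)=\mathbb E\,W(Z)$.

**Lemma 3.** *The function $J$ has a unique minimizer $\psi$, and $J(\psi)$ is the optimal profit. Every optimal mechanism allocates $a(Z,\kappa)$ almost surely and satisfies $\mathbb E\,p_l=\mathbb E\,\psi_l\cdot x_l$ for all $l$.*

*Proof.* For every admissible mechanism and every $\psi$,

$$\text{profit}\ \le\ \mathbb E\,(Z-\kappa)\cdot a\ \le\ J(\psi).\tag{8}$$

The seller's problem is convex and has finitely many linear constraints. For small $\delta>0$, the menus

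$$x(b)=\delta b,\qquad p(b)=\delta\|b\|_2^2/2-1\tag{9}$$

are feasible and satisfy every nontrivial constraint strictly. By Slater's theorem, there are multipliers for which the supremum of the Lagrangian equals the optimal profit.

Prices are unconstrained in the Lagrangian, so each constrained bidder's multipliers, scaled by $N$, must form a flow. By Lemma 1, the Lagrangian is then the expected virtual surplus minus the cost. Its supremum is $J(\varphi^+)$. Lemma 1 also shows that $\varphi_l^+\in\mathcal D_l$.

So (8) is tight for some $\psi$. The minimizer is unique because $W$ is strictly convex. Equality in (8) gives the remaining claims. ∎

### C.2 Proof of Theorem 3

Given a profile $b$, let $\psi$ be the minimizer in Lemma 3. Let $\psi(b)$ be the profile in which bidder $l$ bids $\psi_l(b_l)$. Part 1 is then Lemma 3.

**Part 2.** Take a profile $c$ of $\Gamma_{\rm fp}$. A bidder in seat $i$ who bids $z$ receives $\mathbb E\,\nabla_iW(z,c_{-i})$. This is the gradient of a strictly convex function on $\mathbb R_+^d$, so it is injective and satisfies (2).

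Apply Theorem 1 to each bidder $l$, with his first-price bids as labels. The resulting map $b_l$ is injective by property 1, and its inverse $\psi_l$ belongs to $\mathcal D_l$ by property 2.

The allocation rule $a(Z,\kappa)$, with the prices from Theorem 1, is truthful and earns $J(\psi)$. By (8), $\psi$ is the minimizer. Hence $\psi(b)=c$.

**Part 3.** Best-response values in both games lie in $[0,d]$, so we may take $\varepsilon_1=d$ and assume $N\ge2$.

Suppose that $b$ or $\psi(b)$ is an $\varepsilon$-equilibrium. In either game, bidding zero yields nonnegative utility. So every utility is at least $-1$, every expected payment is at most $d+1$, and

$$J(\psi)\le M:=n(d+1).$$

Fix a bidder $k$ in seat $i$. For a finite first-price strategy $c$ of $k$, let $\psi^c$ be the others' virtual values given by Lemma 3, and put

$$X^c(z)=\mathbb E\,\nabla_iW(z,Z^c_{-i}).$$

By Lemma 3, $c$ is decisive, with allocation $X^c(c)$. The original $\psi_{-k}$ equals $\psi^{c}$ for $c=\psi_k(b_k)$, because it minimizes $J$ when $\psi_k$ is held fixed. Write $Z$ and $X$ for the corresponding objects. By Theorem 2, the best-response values of $k$ are

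$$\sup_c\mathbb E\,(v_k-c)\cdot X^c(c)\ \text{ in }\Gamma_{\rm opt},\qquad \sup_c\mathbb E\,(v_k-c)\cdot X(c)\ \text{ in }\Gamma_{\rm fp}.\tag{10}$$

His current utility is the same in both games. It therefore suffices to show that these two values differ by at most $\varepsilon_N$.

*Step 1: the rivals' virtual values nearly minimize a fixed function.* Let $J_0$ be the expectation of $W$ given that $k$ is not drawn. It depends only on the others' virtual values. Let $m$ be its infimum over $\prod_{l\ne k}\mathcal D_l$.

The occupants of the other seats have the same law whether or not $k$ is drawn. So by (7), for any virtual values of the others,

$$(N-1)J_0\ \le\ NJ-\mathbb E\,W(c,0)\ \le\ NJ_0 .$$

Since $\psi^c$ minimizes $J$, we get $(N-1)J_0(\psi^c)\le Nm$. Also $m\le J_0(\psi_{-k})\le NM/(N-1)\le2M$. Therefore, for every $c$,

$$J_0(\psi^c)\ \le\ m+\frac{2M}{N-1}\ \le\ 4M.\tag{11}$$

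Define

$$g(u,u')=\tfrac12W(u)+\tfrac12W(u')-W\big(\tfrac{u+u'}2\big).$$

Condition on $k$ not being drawn, and couple $Z$ and $Z^c$ through the same bidders and bids. The midpoint of $\psi_{-k}$ and $\psi^c$ is feasible, so its value of $J_0$ is at least $m$. By (11),

$$\mathbb E\,g(Z,Z^c)\le\frac{2M}{N-1}.\tag{12}$$

*Step 2: large bids are useless.* Let $w(z)=\mathbb E\,W(z,Z^c_{-i})$, so that $\nabla w=X^c$. Convexity, (7) and (11) give

$$z\cdot X^c(z)\ \ge\ w(z)-w(0)\ \ge\ \|z\|_\infty-\bar\kappa-4M.$$

Put $L=d+\bar\kappa+4M$. Any bid outside $[0,L]^d$ has negative payoff against every $X^c$, and in particular against $X$.

*Step 3: $X^c$ is uniformly close to $X$.* Fix $R,\theta>0$. Consider the triples $(z,u,u')$, with $z\in[0,L]^d$ and $u,u'\in[0,R]^{nd}$, such that for some seat $i$

$$\|\nabla_iW(z,u_{-i})-\nabla_iW(z,u'_{-i})\|_1\ge\theta.$$

These triples form a compact set on which $u\ne u'$. By strict convexity, $g(u,u')\ge\gamma$ on this set for some $\gamma=\gamma(R,\theta)>0$.

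By (7) and (11), both $\|Z\|_\infty$ and $\|Z^c\|_\infty$ have mean at most $4M+\bar\kappa$. Markov's inequality and (12) give, for all $z\in[0,L]^d$,

$$\|X^c(z)-X(z)\|_1\ \le\ \theta+\frac{2d(4M+\bar\kappa)}R+\frac{2dM}{(N-1)\gamma}.$$

Let $\zeta_N$ be the infimum of the right side over $R$ and $\theta$. Then $\zeta_N\to0$, and it depends only on $n$, $d$, $\mathcal A$ and the law of $\kappa$.

*Step 4: comparison.* On $[0,L]^d$, the payoffs against $X^c$ and against $X$ differ by at most $L\zeta_N$. Outside this cube both are negative, whereas bidding zero gives a nonnegative payoff. So the two suprema in (10) differ by at most $\varepsilon_N:=L\zeta_N$.

**Existence.** In $\Gamma_{\rm fp}$, restrict bids to a finite grid in $[0,L]^d$ that contains $0$. A Bayesian game with independent types, finitely many actions and bounded continuous payoffs has an equilibrium [14].

In such an equilibrium, utilities are nonnegative, so the profit is at most $M$. The argument of Step 2 then shows that bids outside the cube are unprofitable. Since $\nabla W$ is uniformly continuous on $[0,L]^{nd}$, a fine enough grid yields an $\varepsilon$-equilibrium. ∎

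### C.3 Proof of Corollary 2

By Theorem 3, we may work with first-price profiles in which the gains from deviating tend to zero. Let $(v_i,c_i)$ be the value and bid of the occupant of seat $i$. These pairs are independent across seats. By (7), the bids have mean norm at most $M+\bar\kappa$, so their laws converge along a subsequence.

Let $X_i$ be the limiting allocation function, and put $u_i(v)=\sup_z(v-z)\cdot X_i(z)$. Along the sequence, the allocation functions converge pointwise to $X_i$, and the best-response payoffs are uniformly Lipschitz in $v$. By Fatou's lemma, the average utility in seat $i$ has lower limit at least $\mathbb E\,u_i(v_i)$.

The function $(v_i-c_i)\cdot\nabla_iW(c)$ is continuous and bounded above. So the average utility has upper limit at most

$$\mathbb E\,(v_i-c_i)\cdot X_i(c_i)\ \le\ \mathbb E\,u_i(v_i).$$

Equality therefore holds throughout. The limit is a Bayes–Nash equilibrium, and utilities converge.

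The value created and the cost are expectations of bounded continuous functions of values and bids, so they converge too. Hence payments and profit converge. The last claim is the revelation principle. ∎

### C.4 Proof of Corollary 3

The game $\Gamma_{\rm fp}$ splits into one auction per item, and the gains from deviating add up over items. Fix an item with value law $F$. Take a subsequential limit of the joint law of the values $v_i$, bids $c_i$ and winning indicators $a_i$.

In the limit, the pairs $(v_i,c_i)$ are independent. Since $\eta\to0$, only a highest bid can win, and the item is sold whenever some bid is positive. Let $B_i$ be the distribution function of $c_i$, and define

$$G_i=\prod_{l\ne i}B_l,\qquad u_i(v)=\max_{0\le z\le v}(v-z)G_i(z),\qquad y_i=\mathbb E[a_i\mid v_i,c_i]\le G_i(c_i).$$

Along the sequence, a fixed bid above $z$ wins with probability at least $G_i(z)-o(1)$. The argument of C.3 therefore shows that utilities converge and that

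$$(v_i-c_i)\,y_i=u_i(v_i)\quad\text{almost surely}.\tag{13}$$

We now compare the functions $u_i$, following the idea of Chawla and Hartline [15].

Suppose $G_i(z)=0$ for some $z>0$. Then the item always sells for more than $z$, even when all values are below $z$. This contradicts (13). So $u_i>0$ on $(0,1]$, and almost surely $c_i$ is an optimal bid and $y_i=G_i(c_i)$.

Optimal bids are nondecreasing in the value. Indeed, if $z$ and $z'$ are optimal at $0<v<v'$, the two optimality conditions give $G_i(z)\le G_i(z')$. If $z>z'$, these probabilities would be equal, and $z'$ would beat $z$ at $v$. Hence any optimal bid $z$ at $v>0$ satisfies

$$B_i(z^-)\le F(v)\le B_i(z).$$

Also, $u_i$ is convex and Lipschitz, with $u_i'(v)=G_i(z)$ wherever it is differentiable.

Let $z$ be optimal for $i$ at $v>0$, and suppose $u_i(v)\ge u_l(v)$. Then $G_i(z)\ge G_l(z)$, which means that

$$B_l(z)\ge B_i(z)\ge F(v).\tag{14}$$

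If $u_i(v)>u_l(v)$, then $G_i(z)>G_l(z)$ and $B_l(z)>F(v)$. In that case the optimal bids of $l$ at $v$ are at most $z$, so $u_l'(v)\le G_l(z)<u_i'(v)$ wherever the derivatives exist. Thus, once $u_i-u_l$ is positive, it stays positive up to $v=1$. There we would have $B_l(z)>F(1)=1$, which is impossible.

So all the $u_i$ coincide, and (14) gives $y_i\ge F(v_i)^{n-1}$. Since

$$\sum_i\mathbb E\,y_i\le1=n\,\mathbb E\,F(v_i)^{n-1},$$

equality holds almost surely. It follows that $u_i(v)=\int_0^vF^{n-1}$.

These are the allocation probabilities and utilities of the second-price auction without a reserve, so welfare and revenue agree with it. Every subsequence has a further subsequence with these limits, so the whole sequence converges. ∎

## D Proofs for Section 5

We check that two standard kinds of seller become $\delta$-accurate for every $\delta>0$.

**Empirical revenue maximization.** Suppose the seller knows the law of $\kappa$, optimizes for the empirical bid distributions, and charges menu prices. Almost surely, every bid is eventually observed and the empirical probabilities converge. Expected allocations and costs under the empirical and true distributions then differ by $o(1)$, uniformly over allocation rules. So her mechanism violates (1) by $o(1)$.

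Now mix a true optimal mechanism with the strictly truthful menus (9), giving the latter a small weight $\theta$. For large samples, the mixture is truthful for the empirical distributions. So the empirical optimum is at least the true optimum minus $O(\theta)+o(1)$. Her prices are uniformly bounded by Appendix A.1, so her true profit satisfies the same bound. Let $\theta\to0$.

**No-regret learning.** Suppose bidders keep their strategies over many independent rounds, and the seller chooses each round's mechanism from the past. Consider the single mechanism that simulates an independent history and then runs the mechanism of a uniformly random round.

Its profit, its utilities and its constraint slacks are the expected time averages of the original ones. If the seller's expected average regret against the optimal mechanism and her expected average constraint violations are at most $\delta$, this mechanism is $\delta$-accurate. Theorem 4 then bounds the bidder's expected average utility from below. ∎
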